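\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\newcommand{\R}{\mathbb{R}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\curl}{\operatorname{curl}}
\newcommand{\na}{\nabla}
\newcommand{\jx}{\langle x\rangle}

\title{A Short Proof of Global Well-Posedness and Decay for the Two-Dimensional Compressible Navier--Stokes Equations with Vacuum}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Li and Xin proved that the barotropic compressible Navier--Stokes equations in the plane, with vacuum at infinity and small initial energy, have a unique global strong solution, which decays at algebraic rates. We give a short proof of this theorem. The only quantity in the continuity argument is the $L^1(0,T;L^\infty)$-norm of the effective viscous flux. While it stays bounded, an explicit formula along particle paths makes the pressure decay uniformly like $1/t$. An elementary potential estimate then shows that the same norm is small. The bound on the density requires no spatial weights, no localization of the mass, no hierarchy of pressure estimates, no interpolation of solution operators and no Zlotnik inequality. As a consequence, the energy threshold does not depend on how the initial mass is spread out.
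\end{abstract}

\noindent Keywords: compressible Navier--Stokes equations; vacuum; effective viscous flux; global strong solutions; decay rates.

\section{Introduction}

A viscous barotropic gas in the plane, with density $\rho\ge0$ and velocity $u=(u^1,u^2)$, obeys
\begin{equation}\label{ns}
\begin{cases}
\rho_t+\dv(\rho u)=0,\\
(\rho u)_t+\dv(\rho u\otimes u)-\mu\Delta u-(\mu+\lambda)\na\dv u+\na P=0.
\end{cases}
\end{equation}
The pressure is $P=\rho^\gamma$ with $\gamma>1$, and the viscosities are constants with $\mu>0$ and $\mu+\lambda\ge0$. We study the Cauchy problem
\begin{equation}\label{ic}
\rho(x,0)=\rho_0(x),\qquad \rho u(x,0)=\rho_0u_0(x),\qquad x\in\R^2,
\end{equation}
for data of finite mass, so that the far field is vacuum.

Global solutions near a state of positive density were constructed by Matsumura and Nishida \cite{MN} and, for discontinuous data, by Hoff \cite{H95}. Lions \cite{L2} and Feireisl, Novotn\'y and Petzeltov\'a \cite{FNP} obtained weak solutions for large data with vacuum. In $\R^3$, Huang, Li and Xin \cite{HLX} showed that smooth data of small energy give global classical solutions even when vacuum is present. Their argument uses the inequality $\|v\|_{L^6}\le C\|\na v\|_{L^2}$, which has no planar analogue. The planar problem was solved locally in time by Li and Liang \cite{LL}, and globally for small energy by Li and Xin \cite{LX}.

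To bound the density, Li and Xin follow a fixed part of the mass in an expanding disc and apply a weighted Sobolev inequality whose constant grows with time. They offset this growth by decay estimates and conclude with Zlotnik's inequality \cite{Z}. Recently L\"u and Song \cite{LS}, Wen and Wu \cite{WW}, and Xu and Zhong \cite{XZ} proved global existence under scaling-invariant conditions. These three proofs also rely on mass localization, weighted inequalities and Zlotnik's inequality. Their smallness conditions involve $\|\na u_0\|_{L^2}$, which the theorem of Li and Xin does not restrict when $\beta<1$ below. Our purpose is to prove that theorem by a more direct route.

We write $\int f=\int_{\R^2}f\,dx$, $\|\cdot\|_p=\|\cdot\|_{L^p(\R^2)}$, $B_R=\{|x|<R\}$, and
\[
\jx=(e+|x|^2)^{1/2},\qquad \bar x=\jx\log^2(e+|x|^2),\qquad
\|f\|_{\dot H^\beta}^2=\int|\xi|^{2\beta}|\hat f(\xi)|^2d\xi .
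\]
The space $D^1=\{v\in H^1_{\rm loc}:\na v\in L^2\}$ carries the norm $\|v\|_{D^1}=\|v\|_{L^2(B_1)}+\|\na v\|_2$. We put $\nu=2\mu+\lambda\ge\mu$ and $\na^\perp=(-\partial_2,\partial_1)$. The material derivative, the effective viscous flux and the vorticity are
\[
\dot f=f_t+u\cdot\na f,\qquad F=\nu\dv u-P,\qquad \omega=\curl u=\partial_1u^2-\partial_2u^1 .
\]
A solution is \emph{strong} if the derivatives in \eqref{ns} are locally integrable and the equations hold almost everywhere. The initial energy is
\[
C_0=\int\Big(\frac12\rho_0|u_0|^2+\frac{\rho_0^\gamma}{\gamma-1}\Big).
\]
As in \cite{LX}, we normalize the mass and choose $N_0>0$ so that
\begin{equation}\label{mass}
\int\rho_0=1,\qquad \int_{B_{N_0}}\rho_0\,dx\ge\frac12 .
\end{equation}

\begin{theorem}\label{main}
Let $M>0$, $\bar\rho\ge1$, $a>1$, $q>2$ and $\beta\in(0,1]$. Assume \eqref{mass} and
\begin{equation}\label{data}
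0\le\rho_0\le\bar\rho,\quad \bar x^a\rho_0\in L^1\cap H^1\cap W^{1,q},\quad
u_0\in D^1,\quad \sqrt{\rho_0}u_0\in L^2,\quad \|u_0\|_{\dot H^\beta}\le M .
\end{equation}
There is $\varepsilon>0$, depending only on $\mu,\lambda,\gamma,\bar\rho,\beta,M$, with the following property. If $C_0\le\varepsilon$, then \eqref{ns}--\eqref{ic} has a unique global strong solution such that, for every finite $T$,
\begin{equation}\label{class}
\begin{cases}
\rho\in C([0,T];L^1\cap H^1\cap W^{1,q}),\quad \bar x^a\rho\in L^\infty(0,T;L^1\cap H^1\cap W^{1,q}),\\
\sqrt\rho u,\ \na u,\ \bar x^{-1}u,\ \sqrt t\sqrt\rho u_t\in L^\infty(0,T;L^2),\\
\na u\in L^2(0,T;H^1)\cap L^{(q+1)/q}(0,T;W^{1,q}),\quad \sqrt t\na u\in L^2(0,T;W^{1,q}),\\
\sqrt\rho u_t,\ \sqrt t\na u_t,\ \sqrt t\bar x^{-1}u_t\in L^2(\R^2\times(0,T)).
\end{cases}
\end{equation}
For all $t\ge0$,
\begin{equation}\label{bounds}
0\le\rho\le2\bar\rho,\qquad \int_{B_{N_0+t}}\rho(x,t)\,dx\ge\frac14 ,
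\end{equation}
and for $t\ge1$,
\begin{equation}\label{decay}
\begin{cases}
\|\na u(t)\|_p\le C(p)\,t^{-1+1/p},& 2\le p<\infty,\\
\|P(t)\|_r\le C\,t^{-1+1/(\gamma r)},& 1\le r\le\infty,\\
\|\na\omega(t)\|_2+\|\na F(t)\|_2\le C\,t^{-1-1/(2\gamma)}.
\end{cases}
\end{equation}
The constants depend only on $\mu,\lambda,\gamma,\bar\rho,\beta,M$ and, where indicated, on $p$.
\end{theorem}

\begin{remark}
This contains \cite[Theorem 1.1]{LX}. There $\varepsilon$ also depends on $a$, $N_0$ and a bound for $\|\bar x^a\rho_0\|_1$. The radius in \eqref{bounds} is $N_1(1+t)\log^\alpha(e+t)$ with $\alpha>1$, which is at least $N_0+t$ if $N_1=\max\{N_0,1\}$. The last two rates in \eqref{decay} are $t^{-1+1/r}$ and $t^{-1}$. A linearly growing radius already appears in \cite{LS,WW}.
\end{remark}

Together with the local theory, Theorem \ref{main} also gives the classical solutions of \cite[Theorem 1.2]{LX}.

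\begin{theorem}\label{classical}
In the setting of Theorem \ref{main}, suppose that for some $\delta_0\in(0,1)$ and $g\in L^2$,
\begin{equation}\label{data2}
\begin{gathered}
\na^2\rho_0,\ \na^2P(\rho_0)\in L^2\cap L^q,\qquad
\bar x^{\delta_0}\na^2\rho_0,\ \bar x^{\delta_0}\na^2P(\rho_0),\ \na^2u_0\in L^2,\\
-\mu\Delta u_0-(\mu+\lambda)\na\dv u_0+\na P(\rho_0)=\sqrt{\rho_0}\,g .
\end{gathered}
\end{equation}
Then, for every finite $T$,
\begin{equation}\label{class2}
\begin{cases}
\na^2\rho,\ \na^2P\in C([0,T];L^2\cap L^q),\quad
\bar x^{\delta_0}\na^2\rho,\ \bar x^{\delta_0}\na^2P,\ \na^2u\in L^\infty(0,T;L^2),\\
\sqrt\rho u_t,\ \sqrt t\na u_t,\ \sqrt t\bar x^{-1}u_t,\ t\sqrt\rho u_{tt},\ t\na^2u_t\in L^\infty(0,T;L^2),\\
\na u_t,\ \bar x^{-1}u_t,\ t\na u_{tt},\ t\bar x^{-1}u_{tt}\in L^2(0,T;L^2),\\
t\na^3u\in L^\infty(0,T;L^2\cap L^q),\quad t\na^2(\rho u)\in L^\infty(0,T;L^{(q+2)/2}).
\end{cases}
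\end{equation}
\end{theorem}

The paper \cite{LX} also proves decay rates for the three-dimensional solutions of \cite{HLX}. That is a separate result, which we do not discuss.

Here is the idea of the proof. Assume that $\int_0^T\|F\|_\infty dt\le\nu\log2$. Along particle paths the pressure solves a Bernoulli equation, whose explicit solution gives $\rho\le2\bar\rho$ and $P\le C/(1+t)$. The decay of the pressure is thus known before any derivative of $u$ is estimated, and we use it twice. First, it makes the pressure terms in Hoff's two energy inequalities harmless. One application of Gronwall's inequality, valid for small and large times alike, then gives $\|\sqrt\rho\dot u\|_2\le C/t$. Second, we prove the inequality
\[
\|F\|_\infty\le C\|\rho\|_\infty^{1/2}\Big(\log^{1/2}(e/\delta)\,\|\sqrt\rho\dot u\|_2+\delta\|\na\dot u\|_2\Big),\qquad 0<\delta\le1,
\]
which holds wherever the mass is located. The decaying factor $\|\rho\|_\infty^{1/2}$ makes its right-hand side integrable at $t=\infty$. Integrability at $t=0$ comes from the basic energy estimate for $u-v$, where $v$ is the low-frequency part of $u_0$. This step replaces the $L^{2+}$ velocity estimate, the two auxiliary linear systems and the interpolation argument that \cite{LX} adapts from \cite{H02}.

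Several ingredients are borrowed. The inequalities for $\dot u$ are Hoff's \cite{H95}, written in terms of $F$ and $\omega$ in the manner of Vaigant and Kazhikhov \cite{VK}. The time weights $t,t^2$ and the role of $\int\|P\|_2^2dt$ come from \cite{LX}, and the estimate of $\na\rho$ follows \cite{HLX0,LX}. Uniform decay of the pressure at the rate $1/t$ was obtained in three dimensions by Wu and Zhong \cite{WZ}. For planar flows with general bulk viscosity, Fan, Jiang, Li and L\"u \cite{FJLL} derive decay of the density along particle paths once uniform bounds are known. Our point is to use this decay inside the continuity argument. The potential estimate is in the spirit of the logarithmic inequalities of \cite{BG,D}. The small-time estimate combines a relative energy (see \cite{FJN}) with a splitting of the data of the kind used in \cite{C}.

Section \ref{s2} contains the local theory and the inequalities we need. Section \ref{s3} proves the estimate of $F$, and Section \ref{s4} bounds the norms that control the local existence time. The theorems are proved in Section \ref{s5}.

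\section{Preliminaries}\label{s2}

The only result on \eqref{ns} that we quote is the local theory of Li and Liang, which is also the starting point of \cite{LX}. We use the constant-viscosity case of \cite[Theorems 1.1 and 1.2]{LL}. The dependence of $T_0$ on the data is given by \cite[Proposition 3.1]{LL}.

\begin{lemma}[\cite{LL}]\label{local}
Let $1<a<2$ and $q>2$. Let $\rho_0\ge0$ satisfy \eqref{mass}, and suppose that
\[
N_0+\|\bar x^a\rho_0\|_{L^1\cap H^1\cap W^{1,q}}+\|\sqrt{\rho_0}u_0\|_2+\|\na u_0\|_2\le L .
\]
Then \eqref{ns}--\eqref{ic} has a strong solution in the class \eqref{class} on $[0,T_0]$, where $T_0>0$ depends only on $\mu,\lambda,\gamma,a,q,L$. Solutions in this class are unique. If \eqref{data2} holds as well, the solution satisfies \eqref{class2} on the same interval.
\end{lemma}

We use two standard facts about $D^1$. First, $C_c^\infty$ is dense in $D^1$: truncate the values of $v$, multiply by logarithmic cutoffs $\chi_R$ with $\|\na\chi_R\|_2\to0$, and mollify. In particular, $\|\na v\|_2^2=\|\dv v\|_2^2+\|\curl v\|_2^2$ for vector fields in $D^1$. Second, by \cite[Theorem B.1]{L1},
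\begin{equation}\label{hardy}
\int|v|^p\jx^{-3}\le C(p)\|v\|_{D^1}^p,\qquad 2\le p<\infty .
\end{equation}

The next lemma is the potential estimate. Its constant is absolute.

\begin{lemma}\label{pot}
Let $0\le\rho\le m$, $\int\rho\le1$, $v\in D^1$ and $0<\delta\le1$. Then
\begin{equation}\label{potential}
\sup_x\int\frac{\rho(y)|v(y)|}{|x-y|}\,dy\le Cm^{1/2}\Big(\log^{1/2}(e/\delta)\,\|\sqrt\rho v\|_2+\delta\|\na v\|_2\Big).
\end{equation}
\end{lemma}

\begin{proof}
By translation we may take $x=0$. For a disc $B=B_r$, let $v_B$ be the mean of $v$ over $B$, and let $\kappa=\int_B\rho$. The triangle inequality in $L^2(B,\rho\,dy)$ and Poincar\'e's inequality give
\begin{equation}\label{mean}
\kappa^{1/2}|v_B|\le\|\sqrt\rho v\|_2+Cm^{1/2}r\|\na v\|_2 .
\end{equation}
Choose $r=\delta m^{-1/2}$. Splitting at $|y|=m^{-1/2}$, we find
\[
\int_{|y|>r}\frac{\rho}{|y|^2}\,dy\le2\pi m\log(1/\delta)+m .
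\]
By the Cauchy--Schwarz inequality, the region outside $B$ therefore contributes at most the first term in \eqref{potential}. Inside $B$, the Sobolev--Poincar\'e inequality gives
\[
\int_B\frac{\rho|v-v_B|}{|y|}\,dy\le m\big\||y|^{-1}\big\|_{L^{4/3}(B)}\|v-v_B\|_{L^4(B)}\le Cmr\|\na v\|_2=Cm^{1/2}\delta\|\na v\|_2 .
\]
Finally, $\int_B\rho|y|^{-1}dy\le\inf_{s>0}(2\pi ms+\kappa/s)\le C(m\kappa)^{1/2}$. Hence \eqref{mean} yields
\[
|v_B|\int_B\frac{\rho}{|y|}\,dy\le Cm^{1/2}\big(\|\sqrt\rho v\|_2+\delta\|\na v\|_2\big).\qedhere
\]
\end{proof}

No lower bound for $\kappa$ was needed. This is why we will not have to follow the mass.

The two inequalities in the next lemma are known; see \cite{LL,LX} for (i) and \cite{BKM,HLX0} for (ii). They are used only on bounded time intervals, and their constants do not affect $\varepsilon$.

\begin{lemma}
{\rm(i)} If $0\le\rho\le m$, $\int\rho=1$ and $\int\rho\jx\le L$, then for $2\le p<\infty$ and $v\in D^1$,
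\begin{equation}\label{weighted}
\Big(\int\rho|v|^p\Big)^{1/p}\le C\|v\|_{D^1}\le C\big(\|\sqrt\rho v\|_2+\|\na v\|_2\big),
\end{equation}
with constants depending on $p,m,L$.

{\rm(ii)} If $2<q<\infty$, $\na v\in L^2$ and $\na^2v\in L^q$, then, with $C=C(q)$,
\begin{equation}\label{bkm}
\|\na v\|_\infty\le C\big(\|\dv v\|_\infty+\|\curl v\|_\infty\big)\log(e+\|\na^2v\|_q)+C\|\na v\|_2+C .
\end{equation}
\end{lemma}

\begin{proof}
(i) H\"older's inequality gives $\int\rho|v|^p\le m^{1/4}L^{3/4}(\int|v|^{4p}\jx^{-3})^{1/4}$, so the first bound follows from \eqref{hardy}. The disc $B_{2L}\supset B_1$ carries mass at least $1/2$, so the second follows from \eqref{mean} and Poincar\'e's inequality.

(ii) In a Littlewood--Paley decomposition of $\na v$, the low frequencies are bounded by $C\|\na v\|_2$. The $j$th block is bounded both by $C(\|\dv v\|_\infty+\|\curl v\|_\infty)$ and by $C2^{-j(1-2/q)}\|\na^2v\|_q$. Sum the smaller of these over $j\ge0$.
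\end{proof}

From now on the data satisfy \eqref{mass}--\eqref{data}. A \emph{solution on $[0,T]$} means a strong solution in the class \eqref{class} with $a$ replaced by $b=\min\{a,3/2\}$. Since $u\in L^\infty(0,T;D^1)$ and $\na u\in L^1(0,T;L^\infty)$, the flow defined by $X_t=u(X,t)$, $X(y,0)=y$, consists of uniformly bi-Lipschitz maps of the plane. The continuity equation gives
\begin{equation}\label{flow}
\rho(X(y,t),t)=\rho_0(y)\exp\Big(-\int_0^t\dv u(X(y,s),s)\,ds\Big),\qquad
\int\rho f\,dx=\int\rho_0\,f\circ X\,dy .
\end{equation}
In particular $\int\rho=1$, and \eqref{weighted} applies to $\rho(t)$. The momentum equation reads
\begin{equation}\label{mom}
\rho\dot u=\na F+\mu\na^\perp\omega .
\end{equation}
For $2\le p<\infty$ and $k=0,1$, the Calder\'on--Zygmund inequality gives
\begin{equation}\label{cz}
\|\na F\|_p+\|\na\omega\|_p\le C\|\rho\dot u\|_p,\qquad
\|\na^{k+1}u\|_p\le C\|\na^k(F,\omega,P)\|_p ,
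\end{equation}
with $C=C(p,\mu,\lambda)$. The following qualitative lemma allows us to compute with strong solutions directly.

\begin{lemma}\label{reg}
Let $(\rho,u)$ be a solution on $[0,T]$. Then $\sqrt\rho\dot u\in L^2(0,T;L^2)$ and $\sqrt t\sqrt\rho\dot u\in L^\infty(0,T;L^2)$, and for almost every $t$,
\begin{equation}\label{weak}
\int\rho\dot u\cdot v=-\int(F\dv v+\mu\omega\curl v)\qquad\text{for all }v\in D^1 .
\end{equation}
For $0<\tau<T$, the velocity is bounded on $\R^2\times(\tau,T)$, $\dot u\in L^2(\tau,T;D^1)$, and $F,\omega\in H^1(\R^2\times(\tau,T))$.
\end{lemma}

\begin{proof}
Constants in this proof may depend on the solution. By \eqref{weighted}, the Gagliardo--Nirenberg inequality and \eqref{cz},
\[
\|\sqrt\rho\,u\cdot\na u\|_2\le C\|\na u\|_4\le C\|\na^2u\|_2^{1/2},\qquad \|\na^2u\|_2\le C(1+\|\sqrt\rho\dot u\|_2).
\]
Hence $\|\sqrt\rho\dot u\|_2+\|\na^2u\|_2\le C(1+\|\sqrt\rho u_t\|_2)$, which proves the first two assertions. Identity \eqref{weak} follows from \eqref{mom}, \eqref{weighted} and the density of $C_c^\infty$ in $D^1$.

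Taking $v$ constant in \eqref{weak} gives $\int\rho\dot u=0$. For $t>\tau$ it follows that
\[
|\widehat{\rho\dot u}(\xi)|\le C|\xi|^{1/2}\int|x|^{1/2}\rho|\dot u|\le C|\xi|^{1/2}.
\]
By \eqref{mom} and $P\in L^1$, we get $|\widehat{\na u}|\le C(|\xi|^{-1/2}+1)$. We use this for $|\xi|\le1$, and the bound on $\|\na^2u\|_2$ for $|\xi|>1$, to obtain $\int|\xi|^{-1}|\widehat{\na u}|\,d\xi\le C$. Thus the oscillation of $u(t)$ is bounded. So is $\|u(t)\|_{L^2(B_1)}$, and hence $u$ is bounded. The remaining assertions now follow from \eqref{class} and the formulas
\[
\partial_j\dot u=\partial_ju_t+\partial_ju\cdot\na u+u\cdot\na\partial_ju,\qquad P_t=-u\cdot\na P-\gamma P\dv u.\qedhere
\]
\end{proof}

\section{A priori estimates (I): lower order estimates}\label{s3}

In this section $(\rho,u)$ is a solution on $[0,T]$ and $C_0\le1/32$. Constants $C$ depend only on $\mu,\lambda,\gamma,\bar\rho,\beta,M$. We set $\sigma(t)=\min\{1,t\}$, $Z=|\na u|+P$, and
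\[
A(t)=\int_0^t\|Z\|_2^2\,ds,\qquad E(t)=\int\Big(\frac{F^2}{\nu}+\mu\omega^2\Big),\qquad K(t)=\int\rho|\dot u|^2 .
\]

\begin{proposition}\label{key}
If
\begin{equation}\label{boot}
\int_0^T\|F\|_\infty\,dt\le\nu\log2,
\end{equation}
then $\int_0^T\|F\|_\infty\,dt\le C_*C_0^{1/4}$, where $C_*$ depends only on $\mu,\lambda,\gamma,\bar\rho,\beta,M$.
\end{proposition}

The proof comes at the end of the section, after four lemmas. The first records the energy estimate and Hoff's inequalities. It does not use \eqref{boot}.

\begin{lemma}
Let $v\in D^1$ be independent of time, with $\na v\in L^\infty$. Then $R=\int\rho|u-v|^2$ is absolutely continuous on $[0,T]$, $R(0)=\int\rho_0|u_0-v|^2$, and
\begin{equation}\label{rel}
\frac12R'=-\int\big(F\dv(u-v)+\mu\omega\curl(u-v)\big)-\int\rho(u\cdot\na v)\cdot(u-v).
\end{equation}
For $0\le t\le T$,
\begin{equation}\label{energy}
\int\Big(\frac12\rho|u|^2+\frac P{\gamma-1}\Big)+\mu\int_0^t\|\na u\|_2^2\,ds\le C_0 .
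\end{equation}
The functions $E$ and $K$ have locally absolutely continuous representatives on $(0,T]$, and
\begin{equation}\label{hoff}
E'+2K\le C\|Z\|_3^3,\qquad K'+\mu\|\na\dot u\|_2^2\le C\|Z\|_4^4 .
\end{equation}
\end{lemma}

\begin{proof}
By Lemma \ref{reg}, the map $(y,t)\mapsto(X(y,t),t)$ is bi-Lipschitz on $\R^2\times[\tau,T]$ for each $\tau>0$. The time derivative of $\sqrt{\rho_0}\,(u-v)\circ X$ is therefore $\sqrt{\rho_0}\,(\dot u-u\cdot\na v)\circ X$, which lies in $L^2(0,T;L^2)$. Its initial value is $\sqrt{\rho_0}(u_0-v)$ by \eqref{ic}. Now \eqref{flow} and \eqref{weak} give \eqref{rel}. Taking $v=0$ and using $(\int P)'=-(\gamma-1)\int P\dv u$, we obtain \eqref{energy}.

Direct differentiation gives
\begin{equation}\label{dots}
\dot F=\nu\dv\dot u-\nu\,\partial_iu^j\partial_ju^i+\gamma P\dv u,\qquad
\dot\omega=\curl\dot u-\omega\dv u .
\end{equation}
Since $(\int f^2)'=\int(2f\dot f+f^2\dv u)$ for $f=F,\omega$, it follows that
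\[
E'\le2\int(F\dv\dot u+\mu\omega\curl\dot u)+C\|Z\|_3^3=-2K+C\|Z\|_3^3 ,
\]
by \eqref{weak} with $v=\dot u$.

Next, apply $\partial_t+\dv(u\,\cdot)$ to each component of \eqref{mom}. By \eqref{dots} and the identity
\[
\partial_t\partial_jf+\dv(u\,\partial_jf)=\partial_j(\dot f+f\dv u)-\dv(f\,\partial_ju),
\]
we obtain, in the sense of distributions,
\begin{equation}\label{udot}
(\rho\dot u)_t+\partial_k(\rho u^k\dot u)=\nu\na\dv\dot u+\mu\na^\perp\curl\dot u+\dv G,\qquad |G|\le CZ^2 .
\end{equation}
Testing with $\dot u$ gives $\frac12K'+\mu\|\na\dot u\|_2^2\le\|G\|_2\|\na\dot u\|_2$, and hence the second inequality in \eqref{hoff}.

To justify this test, write the right-hand side of \eqref{udot} as $\dv H$, with $H\in L^2(\R^2\times(\tau,T))$. Set $W=\dot u\circ X\in L^2(\tau,T;D^1)$. In the variables $(y,t)$, equation \eqref{udot} says that
\[
\langle(\rho_0W)_t,\psi\rangle=-\int H:\na(\psi\circ X^{-1}),
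\]
first for $\psi\in C_c^\infty$ and then, by density, for $\psi\in D^1$. Thus $(\rho_0W)_t\in L^2(\tau,T;(D^1)')$. Since $\rho_0$ is independent of time, mollification in $t$ and \eqref{weighted} yield $(\int\rho_0|W|^2)'=2\langle(\rho_0W)_t,W\rangle$. This is the required identity $K'=-2\int H:\na\dot u$.
\end{proof}

Assumption \eqref{boot} gives both the upper bound and the decay of the density.

\begin{lemma}
Under \eqref{boot},
\begin{equation}\label{rho}
\rho\le2\bar\rho,\qquad P\le\frac C{1+t}\qquad\text{on }\R^2\times[0,T].
\end{equation}
\end{lemma}

\begin{proof}
Fix $y$ and let $\Pi(t)=P(X(y,t),t)$. By \eqref{flow}, $\Pi'=-\frac\gamma\nu\Pi(\Pi+F\circ X)$. Therefore
\[
\Pi(t)=\frac{\Pi(0)\Phi(t)}{1+\frac\gamma\nu\Pi(0)\int_0^t\Phi\,ds},\qquad
\Phi(t)=\exp\Big(-\frac\gamma\nu\int_0^tF(X(y,s),s)\,ds\Big).
\]
By \eqref{boot}, $2^{-\gamma}\le\Phi\le2^\gamma$. Hence $\Pi(t)\le\min\{(2\bar\rho)^\gamma,\ 4^\gamma\nu/(\gamma t)\}$.
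\end{proof}

The next lemma is the only place where the bound on $\|u_0\|_{\dot H^\beta}$ is used.

\begin{lemma}
Under \eqref{boot},
\begin{equation}\label{A}
A(t)\le C\min\{C_0,\sigma(t)^\beta\},\qquad 0<t\le T .
\end{equation}
\end{lemma}

\begin{proof}
From $P^2=\nu P\dv u-PF$ we get
\[
\|P\|_2^2\le\nu^2\|\dv u\|_2^2+2\|P\|_1\|F\|_\infty .
\]
Thus \eqref{energy} and \eqref{boot} give $A(t)\le CC_0$.

It remains to show that $A(t)\le Ct^\beta$ for a fixed $t\le\sigma(T)$. Write $u_0=v+z$, where $\hat z=\mathbf 1_{\{|\xi|>t^{-1/2}\}}\hat u_0$. By Plancherel's theorem and the Cauchy--Schwarz inequality,
\[
\|z\|_2^2\le Ct^\beta,\qquad \|\na v\|_2^2\le Ct^{\beta-1},\qquad \|\na v\|_\infty^2\le Ct^{\beta-2}.
\]
We apply \eqref{rel} with this $v$. Its last term is at most $\|\sqrt\rho u\|_2\|\na v\|_\infty R^{1/2}$, and $\|\sqrt\rho u\|_2+\|P\|_2\le C$ by \eqref{energy} and \eqref{rho}. Young's inequality gives, for $0<s<t$,
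\[
R'(s)+\mu\|\na u(s)\|_2^2\le\frac{R(s)}t+C\big(1+\|\na v\|_2^2+t\|\na v\|_\infty^2\big)\le\frac{R(s)}t+Ct^{\beta-1}.
\]
Multiply by $e^{-s/t}$ and integrate over $(0,t)$. Since $R(0)\le\bar\rho\|z\|_2^2\le Ct^\beta$, we obtain $\int_0^t\|\na u\|_2^2ds\le Ct^\beta$. Also $\int_0^t\|P\|_2^2ds\le Ct\le Ct^\beta$.
\end{proof}

Smoothing at small times and decay at large times now follow from a single estimate.

\begin{lemma}
Under \eqref{boot},
\begin{equation}\label{Y}
tE(t)+t^2K(t)+\int_0^ts^2\|\na\dot u\|_2^2\,ds\le CA(t),\qquad 0<t\le T .
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{cz}, the bound $\rho\le2\bar\rho$ and the Gagliardo--Nirenberg inequality $\|f\|_p^p\le C(p)\|f\|_2^2\|\na f\|_2^{p-2}$,
\begin{equation}\label{Zp}
\|Z\|_p^p\le C(p)\big(EK^{p/2-1}+\|P\|_p^p\big),\qquad 2\le p<\infty .
\end{equation}
Recall that $A'=\|Z\|_2^2$. We have $E\le CA'$, and \eqref{rho} gives $\|P\|_4^4\le Ct^{-2}A'$. Consequently,
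\[
\|Z\|_4^4\le C(EK+t^{-2}A'),\qquad
\|Z\|_3^3\le\|Z\|_2\|Z\|_4^2\le C(A'EK)^{1/2}+Ct^{-1}A' .
\]
Inserting these bounds in \eqref{hoff} and using Young's inequality, we find
\[
E'+K\le CA'(E+t^{-1}),\qquad K'+\mu\|\na\dot u\|_2^2\le CA'(K+t^{-2}).
\]
Thus $Y=2tE+t^2K$, whose derivative is $2E+2t(E'+K)+t^2K'$, satisfies
\[
Y'+\mu t^2\|\na\dot u\|_2^2\le CA'(Y+1).
\]
By \eqref{class} and Lemma \ref{reg}, $E$ and $tK$ are bounded, so $Y(0+)=0$. Since $A\le C$ by \eqref{A}, Gronwall's inequality gives \eqref{Y}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{key}]
By \eqref{mom}, $\Delta F=\dv(\rho\dot u)$. For almost every $t$ we have $\rho\dot u\in L^1\cap L^2$, and
\[
F(x)=\frac1{2\pi}\int\frac{x-y}{|x-y|^2}\cdot(\rho\dot u)(y)\,dy ,
\]
because the two sides differ by a harmonic function in $L^2+L^4$. Apply Lemma \ref{pot} with $v=\dot u$, $\delta=\sigma(t)$ and $m=C(1+t)^{-1/\gamma}$, as \eqref{rho} permits. By \eqref{Y} and \eqref{A}, $K^{1/2}\le CC_0^{1/4}\sigma^{\beta/4}/t$. Therefore
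\[
\|F\|_\infty\le CC_0^{1/4}\,\frac{\sigma^{\beta/4}\log^{1/2}(e/\sigma)}{t\,(1+t)^{1/(2\gamma)}}+C\sigma\|\na\dot u\|_2 .
\]
The fraction is integrable on $(0,\infty)$. For the last term, \eqref{Y} and \eqref{A} give
\[
\int_0^T\sigma\|\na\dot u\|_2\,dt\le\Big(\int_0^\infty\frac{\sigma^2}{t^2}\,dt\Big)^{1/2}\Big(\int_0^Tt^2\|\na\dot u\|_2^2\,dt\Big)^{1/2}\le CC_0^{1/2}.\qedhere
\]
\end{proof}

\section{A priori estimates (II): higher order estimates}\label{s4}

Let $0<T_1<\infty$ and $C_0\le1/32$. Throughout this section we assume that, for every $T<T_1$, the pair $(\rho,u)$ is a solution on $[0,T]$ satisfying \eqref{boot}. Constants may now depend on $T_1$, on the data and on the solution over $[0,T_1/2]$, but not on $t<T_1$.

\begin{lemma}\label{spread}
For $0\le t<T_1$, the set $\{y\in B_{N_0}:|X(y,t)-y|\le t\}$ has $\rho_0\,dy$-measure at least $1/4$. Moreover,
\[
\int_{B_{N_0+t}}\rho\,dx\ge\frac14,\qquad \int\rho\jx\le\int\rho_0\jx+\frac t4 .
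\]
\end{lemma}

\begin{proof}
By \eqref{flow} and \eqref{energy},
\[
\int\rho_0(y)|X(y,t)-y|\,dy\le\int_0^t\!\!\int\rho|u|\,dx\,ds\le t\sqrt{2C_0}\le\frac t4 .
\]
All three claims follow from this, Chebyshev's inequality, \eqref{mass} and \eqref{flow}.
\end{proof}

\begin{lemma}\label{high}
The norm $\|\bar x^a\rho(t)\|_{L^1\cap H^1\cap W^{1,q}}$ is bounded on $[0,T_1)$.
\end{lemma}

\begin{proof}
We first show that
\begin{equation}\label{lip}
\int_0^{T_1}\big(\|\na u\|_\infty+\|\na^2u\|_q\big)\,dt<\infty .
\end{equation}
By \eqref{class}, it suffices to consider $(\tau,T_1)$ with $\tau=T_1/2$. On this interval, \eqref{Y} and \eqref{Zp} show that $E$, $K$ and $\|\na u\|_2$ are bounded, and that $\phi=1+\|\na\dot u\|_2$ is square integrable. Lemma \ref{spread} allows us to use \eqref{weighted} with a uniform constant. With \eqref{cz}, it gives
\[
\|\na F\|_q+\|\na\omega\|_q\le C\|\rho\dot u\|_q\le C\phi .
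\]
By Sobolev's inequality and \eqref{rho}, $\|\dv u\|_\infty+\|\omega\|_\infty\le C\phi$. Put $h=e+\|\na\rho\|_q$. Then \eqref{cz} and \eqref{bkm} yield
\begin{equation}\label{hh}
\|\na^2u\|_q\le C(\phi+h),\qquad \|\na u\|_\infty\le C\phi\log(\phi+h)\le C\phi^2\log h .
\end{equation}
Differentiating the continuity equation, we get
\[
(\partial_t+u\cdot\na)\partial_j\rho=-\partial_ju\cdot\na\rho-\partial_j\rho\dv u-\rho\,\partial_j\dv u .
\]
Integration along the flow gives the usual $L^q$ estimate
\[
h(t)\le h(\tau)+C\int_\tau^t\big(\|\na u\|_\infty h+\|\na^2u\|_q\big)ds\le h(\tau)+C\int_\tau^t\phi^2h\log h\,ds .
\]
Gronwall's inequality, applied to the logarithm of the right-hand side, shows that $h$ is bounded. Now \eqref{lip} follows from \eqref{hh}.

By \eqref{lip}, the maps $X(\cdot,t)$, $t<T_1$, are uniformly bi-Lipschitz. By Lemma \ref{spread}, each sends some point of $B_{N_0}$ into $B_{N_0+T_1}$. Hence $\langle X(y,t)\rangle$ and $\langle y\rangle$ are uniformly comparable. Let $w=\bar x^a\rho$ and $w_0=\bar x^a\rho_0$. Formula \eqref{flow} reads
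\[
w(X(y,t),t)=w_0(y)e^{\Theta(y,t)},\qquad
\Theta=a\log\frac{\bar x(X(y,t))}{\bar x(y)}-\int_0^t\dv u(X(y,s),s)\,ds .
\]
The function $\Theta$ is bounded. Since $\na\log\bar x\in L^\infty$, \eqref{lip} shows that $\na\Theta$ is bounded in $L^\infty+L^q$. As $w_0\in L^1\cap L^\infty$ and $\na w_0\in L^2\cap L^q$, the product $w_0e^\Theta$ is bounded in $L^1\cap H^1\cap W^{1,q}$. Composing with $X^{-1}$ proves the lemma.
\end{proof}

\section{Proofs of Theorems \ref{main} and \ref{classical}}\label{s5}

\begin{proof}[Proof of Theorem \ref{main}]
Choose $\varepsilon\in(0,1/32]$ with $C_*\varepsilon^{1/4}<\nu\log2$. Lemma \ref{local}, applied with the exponent $b=\min\{a,3/2\}$, gives a unique solution on a maximal interval $[0,T^*)$. The function $T\mapsto\int_0^T\|F\|_\infty dt$ is finite and continuous on $[0,T^*)$ by \eqref{class}, and it vanishes at $0$. By Proposition \ref{key}, it never takes the value $\nu\log2$. Hence \eqref{boot} holds for every $T<T^*$.

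Suppose that $T^*<\infty$. By \eqref{energy}, \eqref{Y}, \eqref{Zp} and Lemma \ref{high}, the quantity
\[
\|\bar x^b\rho\|_{L^1\cap H^1\cap W^{1,q}}+\|\sqrt\rho u\|_2+\|\na u\|_2
\]
is bounded on $[T^*/2,T^*)$. By Chebyshev's inequality, one fixed disc contains half of the mass at all these times. Lemma \ref{local} therefore restarts the solution from times $t_0$ arbitrarily close to $T^*$, with an existence time independent of $t_0$. By uniqueness, the new solution agrees with the old one on $[t_0,T^*)$. This extends the solution beyond $T^*$, a contradiction. So $T^*=\infty$.

Lemma \ref{high} gives \eqref{class} with the original exponent $a$, and \eqref{bounds} follows from \eqref{rho} and Lemma \ref{spread}.

Finally, let $t\ge1$. We have $\|\rho\|_\infty\le Ct^{-1/\gamma}$ by \eqref{rho}, while $E\le Ct^{-1}$ and $K\le Ct^{-2}$ by \eqref{Y}. Since $\int\rho=1$,
\[
\|P\|_r\le\|\rho\|_\infty^{\gamma-1/r}\le Ct^{-1+1/(\gamma r)} .
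\]
By \eqref{cz} and \eqref{Zp},
\[
\|\na F\|_2+\|\na\omega\|_2\le C\|\rho\|_\infty^{1/2}K^{1/2}\le Ct^{-1-1/(2\gamma)},\qquad
\|\na u\|_p^p\le C(p)\,t^{1-p}.
\]
These bounds pass from almost every $t$ to every $t\ge1$ by weak lower semicontinuity, because $F,\omega,P\in C((0,\infty);L^2)$. This proves \eqref{decay}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{classical}]
Fix $T$. By \eqref{class}, Lemma \ref{local} applies at almost every initial time $t_0\in[0,T]$, including $t_0=0$, with a common existence time $T_0$. It gives \eqref{class2} on $[0,T_0]$. For almost every $t_0\in(T_0/2,T_0)$, the pair $(\rho,u)(t_0)$ then satisfies \eqref{data2} with $g=-\sqrt\rho\dot u(t_0)$, so the lemma applies again. Finitely many such intervals cover $[0,T]$. They overlap, so the time weights at the later starting points play no role, and \eqref{class2} holds on $[0,T]$.
\end{proof}

\end{document}
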